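\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathbf{E}}
\def\Var{\mathbf{Var}}
\def\Pr{\mathbf{Pr}}
\def\Fix{\mathrm{Fix}}
\def\Ret{\mathrm{Ret}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}

\begin{document}

\title{Short relations and fixed points: The girth of random Cayley graphs of the symmetric group.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given permutations $\sigma_1,\ldots,\sigma_d$ of $n$ points, the girth of their Cayley graph is the length of the shortest non-trivial relation which they satisfy.

For a fixed number $d\ge2$ of uniformly random permutations, Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag stated that the girth is $\Omega(\sqrt{n\log n})$ with high probability. Eberhard found a gap in their proof, obtained the bound $\Omega(n^{1/3})$, and left the original statement open.

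We prove that with high probability the girth is $\Omega(\sqrt n\,\log n)$. This establishes the original statement and improves it by a factor $\sqrt{\log n}$.

We also give estimates for a single non-empty reduced word of length $\ell$. For $\ell\le n/2$, it fixes a given point with probability $O(\ell\log(2\ell)/n)$. For $\ell\le n^{1-\epsilon}$, it evaluates to the identity with probability at most $n^{-\Omega(n/\ell)}$, and the order of this exponent is best possible. It follows that an almost law of $S_n$ has length $\Omega(n/\log n)$.
\end{abstract}

\section{Introduction}

Let $\sigma_1,\ldots,\sigma_d$ be chosen independently and uniformly at random from the symmetric group $S_n$. Let $w=w_1\cdots w_\ell$ be a word in the letters $a_1^{\pm1},\ldots,a_d^{\pm1}$. The word is {\em reduced} if no letter is followed by its inverse. Substituting $\sigma_i$ for $a_i$ gives a permutation $w(\sigma)$. A non-empty reduced word with $w(\sigma)=1$ is a {\em relation}. Relations correspond to closed non-backtracking walks in the Cayley graph $\Gamma$ of $S_n$ with respect to $\sigma_1^{\pm1},\ldots,\sigma_d^{\pm1}$, and the {\em girth} of $\Gamma$ is the length of a shortest relation. As $\Gamma$ has $n!$ vertices, its girth is $O(n\log n)$ for $d\ge2$.

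The girth of random Cayley graphs was studied for several families of groups by Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag \cite{GHSSV}. For $S_n$ they stated a lower bound of order $\sqrt{n\log n}$. Their argument follows a point $x$ through the letters of $w$, and exposes values of the permutations only when they are needed. It assumes that the step which brings the point back to $x$ uses a value not yet exposed.

Eberhard \cite{Eb} showed by an example that this assumption fails, since a trajectory which has met itself can return to $x$ along exposed edges. He noted that the same argument had been reproduced in work of Ellis and Linial \cite{EL} on hypergraphs of high girth. By treating every intersection of trajectories as a failure, he proved a lower bound of order $n^{1/3}$, and he raised the problem of recovering $\sqrt{n\log n}$. Liebeck and Shalev \cite{LS} later proved that bound for the directed girth, where inverse letters are not allowed. They also proved the analogous bound $\Omega(\sqrt{\log|G|})$ for the girth of classical groups $G$ over bounded fields. As far as we know, $n^{1/3}$ has remained the best lower bound for the girth of $\Gamma$.

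For a fixed word and $n\to\infty$, the fixed points of $w(\sigma)$ are well understood; see Nica \cite{Ni} and Puder and Parzanchevski \cite{PP}. The girth problem needs estimates of a different kind. They must hold for words of length beyond $\sqrt n$, whose trajectories can be expected to intersect themselves. They must also be strong enough to sum over exponentially many words.

Our starting point is the method used by Cooper and Frieze \cite{CF} to study the vacant set and vacant net of a random walk, that is, the vertices and edges which the walk has not visited. They let the walk generate a random regular graph, and use the fact that the part left unexposed is still uniformly random. We do the same with the trajectories of a word. We run these for a total of order $n\log n$ steps, but leave one edge of each closed trajectory unexposed. Provided the vacant set is still large, it is very unlikely that all of these edges close up correctly.

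{\bf Notation.}\\
Permutations act on the right of $[n]=\{1,\ldots,n\}$, and $xw$ is the image of $x$ under $w(\sigma)$. The length of $w$ is $|w|$, and $w(s,t]$ is the subword $w_{s+1}\cdots w_t$. We put
\[
\Fix(w)=\{x: xw=x\},\qquad
\Ret(w)=\{x: x\,w(0,t]=x\text{ for some }1\le t\le |w|\}.
\]
Thus $\Fix(w)\subseteq\Ret(w)$ if $w$ is non-empty. Logarithms are natural unless a base is shown. An event holds {\em with high probability} (w.h.p.) if its probability tends to 1 as $n\to\infty$. Asymptotic estimates are uniform in $w$ and $d$, and may depend on the constant $\alpha$ of Theorem \ref{main}.

\subsection{Random Cayley graphs: Lower bounds on girth}

For comparison, we first record the bounds from \cite{Eb} and \cite{LS}.

\begin{theorem}\label{old}
Let $d\ge2$ be fixed.
\begin{enumerate}[(i)]
\item \cite{Eb} A reduced word $w$ of length $\ell\ge1$ satisfies $\Pr(w(\sigma)=1)\le 2^{1-n/(4\ell^2)}$.
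\item \cite{Eb} W.h.p. the girth of $\Gamma$ is $\Omega(n^{1/3})$.
\item \cite{LS} W.h.p. every relation without inverse letters has length $\Omega(\sqrt{n\log n})$.
\end{enumerate}
\end{theorem}

Our main result improves both (ii) and (iii). It also rules out words which fix a positive proportion of the points. It is proved in Section \ref{girth}.

\begin{theorem}\label{main}
Let $0<\alpha\le1$ be constant and let $2\le d\le n^{1/10}$. Then w.h.p. every non-empty reduced word $w$ of length at most
\begin{equation}\label{L}
L=\frac1{50}\sqrt{\frac{\alpha n}{\log(2d-1)}}\;\log n
\end{equation}
has $|\Fix(w)|<\alpha n$. In particular, w.h.p. the girth of $\Gamma$ is greater than
\[
\frac{\sqrt n\,\log n}{50\sqrt{\log(2d-1)}}.
\]
\end{theorem}

For fixed $d$ the same holds for random elements of the alternating group, since all the $\sigma_i$ are even with probability $2^{-d}$. The constant $1/50$ has not been optimized. Theorem \ref{main} settles the problem raised in \cite{Eb}, but it does not determine the order of magnitude of the girth.

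\subsection{A single word: Return probability and number of fixed points}

The next theorem holds for every $n$ and $d$. It is proved in Section \ref{single}.

\begin{theorem}\label{word}
Let $w$ be a reduced word of length $\ell\ge1$, and let $T=\ell\log_2(4\ell)$.
\begin{enumerate}[(i)]
\item If $\ell<n$, then $\Pr(x\in\Ret(w))\le T/(n-\ell)$ for every $x\in[n]$.
\item For every $z>0$,
\[
\Pr(|\Ret(w)|\ge z)\le\left(\frac{8T}{z}\right)^{z/(2\ell)}.
\]
\item In particular, $\Pr(w(\sigma)=1)\le (8T/n)^{n/(2\ell)}$.
\end{enumerate}
\end{theorem}

Part (iii) is the estimate sought in \cite{GHSSV}, apart from a logarithmic factor in the base. Summing it over words already gives girth $\Omega(\sqrt{n\log n})$.

For $\ell\le n^{1-\epsilon}$ the bound in (iii) is $n^{-\Omega(n/\ell)}$. As observed in \cite{GHSSV}, powers show that no better order is possible. If $\ell$ divides $n$, then all cycles of $\sigma_1$ have length $\ell$ with probability
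\[
\frac1{\ell^{n/\ell}(n/\ell)!}\ge n^{-n/\ell},
\]
and in that case $a_1^\ell$ is a relation. To gain the further factor $\sqrt{\log n}$ in Theorem \ref{main} we must therefore treat periodic words separately.

An {\em almost law} of $S_n$ is a non-empty reduced word, depending on $n$, for which $w(\sigma)=1$ w.h.p. Theorem \ref{old}(i) shows that an almost law has length $\Omega(\sqrt n)$. Theorem \ref{word}(i) raises this to $\Omega(n/\log n)$.

\subsection{Outline of proof methodology}

Exposing random permutations along the trajectory of a word goes back to Broder and Shamir \cite{BS}, and is the basis of \cite{GHSSV}, \cite{Eb}. We depart from these papers in the order of exposure. Suppose that a closed trajectory uses some edge exactly once. We can expose the trajectory from both ends and leave that edge until last. Its endpoint is then prescribed, however often the rest of the trajectory meets itself.

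The proofs have four steps.
(i) A closed trajectory need not have an edge which is used once. In Section \ref{props} we show that some closed part of it does, and that this part can be found in a fixed list of at most $\ell\log_2(4\ell)$ candidates.
(ii) In Section \ref{back} we use the uniformity of the unexposed edges, as in \cite[Section 4.2]{CF}, to bound the expected number of systems of $M$ such closed parts.
(iii) In Section \ref{single} we show that a relation of length $\ell$ produces far more systems than expected, with $M$ of order $n/\ell$. Markov's inequality then gives Theorem \ref{word}. Counting ordered systems in this way is a standard approach to upper tails; see for example \cite{JOR}.
(iv) In Section \ref{girth} we increase $M$ to order $(n/\ell)\log n$. The trajectories now visit all but a small proportion of the vertices. We use Theorem \ref{word} for shorter and simpler words to show that most trajectories still have a vertex which none of the others visits.

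\section{Properties of walks in the Schreier graph}\label{props}

The statements in this section hold for every choice of the permutations.

The {\em Schreier graph} has vertex set $[n]$, and for each $y\in[n]$ and $i\le d$ it has an edge $(y,i)$ with label $i$ from $y$ to $y\sigma_i$. A reduced word $w$ of length $\ell$ and a start vertex $x$ define a walk
\[
W_x=(X_x(0),\ldots,X_x(\ell)),\qquad X_x(t)=x\,w(0,t].
\]
Step $t$ traverses the edge $(X_x(t-1),i)$ forwards if $w_t=a_i$, and the edge $(X_x(t),i)$ backwards if $w_t=a_i^{-1}$. For each $t$, the map $x\mapsto X_x(t)$ is a bijection. This has two consequences.
\begin{align}
&\text{An edge is traversed by at most $\ell$ of the walks $W_x$, $x\in[n]$.}\label{edgeload}\\
&\text{A vertex is visited by at most $\ell$ of the walks $W_x$, $x\in\Fix(w)$.}\label{vertexload}
\end{align}

By a {\em triple} we mean $\tau=(a,m,b)$ with $0\le a<m\le b\le\ell$. The pair $(x,\tau)$ is a {\em marked circuit} if $X_x(a)=X_x(b)$ and the edge of step $m$ is traversed at no other step in $\{a+1,\ldots,b\}$. We call this edge the {\em marked edge}. The vertices and edges of the circuit are those of the subwalk $X_x(a),\ldots,X_x(b)$.

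\begin{lemma}\label{once}
Suppose that $a<m<b$, that $X_x(a)=X_x(b)$, and that $X_x(m)$ appears only once in $X_x(a),\ldots,X_x(b)$. Then $(x,(a,m,b))$ is a marked circuit.
\end{lemma}
\begin{proof}
The edge of step $m$ is incident with $X_x(m)$ and is not a loop. Within the subwalk, it can only be traversed at steps $m$ and $m+1$. If it were traversed at both, the directions would be opposite. Then $w_{m+1}=w_m^{-1}$, which is impossible as $w$ is reduced.
\end{proof}

\begin{lemma}\label{bisect}
For each $\ell\ge1$ there is a set $\cT_\ell$ of at most $\ell\log_2(4\ell)$ triples with the following property. If $w$ is reduced of length $\ell$ and $x\in\Ret(w)$, then $(x,\tau)$ is a marked circuit for some $\tau\in\cT_\ell$.
\end{lemma}
\begin{proof}
Form a binary tree of integer intervals with root $[0,\ell]$. An interval $[a,b]$ with $b-a\ge2$ has children $[a,m]$ and $[m,b]$, where $m=\lfloor(a+b)/2\rfloor$. It contributes to $\cT_\ell$ the triples
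\[
(a,m,t),\quad m<t\le b,\qquad\text{and}\qquad (s,m,b),\quad a\le s<m.
\]
A leaf $[a,a+1]$ contributes $(a,a+1,a+1)$. Each interval contributes at most as many triples as its length. The intervals on one level have total length at most $\ell$, and there are at most $\lceil\log_2\ell\rceil+1\le\log_2(4\ell)$ levels. This gives the bound on $|\cT_\ell|$.

Write $X=X_x$. Call $[a,b]$ {\em repeating} if $X(a)$ or $X(b)$ appears at least twice in $X(a),\ldots,X(b)$. The root is repeating, because $x\in\Ret(w)$. Choose a repeating interval $[a,b]$ of the tree which has no repeating child.

If it is a leaf, then step $a+1$ traverses a loop, and $(x,(a,a+1,a+1))$ is a marked circuit. Otherwise $X(m)$ appears only once in each child, and so only once in $X(a),\ldots,X(b)$. Suppose that $X(a)=X(t)$ with $a<t\le b$. As $[a,m]$ is not repeating we have $t>m$, and Lemma \ref{once} applies to $(a,m,t)$. In the remaining case $X(b)=X(s)$ with $a\le s<b$. As $[m,b]$ is not repeating we have $s<m$, and Lemma \ref{once} applies to $(s,m,b)$.
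\end{proof}

\section{Background material on exposure and sampling}\label{back}

\subsection{Uniformity: Using walks to generate the permutations}

Fix a reduced word $w$, a set $\cT$ of triples, an integer $M\ge1$ and a number $\Delta>0$. A sequence $(x_1,\tau_1),\ldots,(x_M,\tau_M)$ in $[n]\times\cT$ is a {\em system} if the following conditions hold.
\begin{description}
\item[(S1)] Each $(x_j,\tau_j)$ is a marked circuit.
\item[(S2)] The marked edge of circuit $j$ lies on none of the circuits $1,\ldots,j-1$.
\item[(S3)] At least $\Delta$ vertices lie on none of the $M$ circuits.
\end{description}
Let $N=N(w,\cT,M,\Delta)$ be the number of systems.

\begin{lemma}\label{uniform}
$\E N\le (n|\cT|/\Delta)^M$.
\end{lemma}
\begin{proof}
Let $\tau_j=(a_j,m_j,b_j)$. We index circuit $j$ by its own initial vertex $y_j=X_{x_j}(a_j)$ in place of $x_j$. Since $x\mapsto X_x(a_j)$ is a bijection, this does not change the count. It is therefore enough to fix $(y_1,\tau_1),\ldots,(y_M,\tau_M)$, and to show that they give a system with probability at most $\Delta^{-M}$.

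We start with no edges exposed, and carry out the following for $j=1,\ldots,M$.

\begin{quote}
{\bf Close-circuit $j$.}\\
Walk from $y_j$ along $w(a_j,m_j-1]$, exposing edges as they are needed, and let $u_j$ be the vertex reached. In the same way, walk from $y_j$ along $w(m_j,b_j]^{-1}$, and let $v_j$ be the vertex reached.

Let $e_j$ be the edge which the letter $w_{m_j}$ traverses from $u_j$. If $e_j$ is already exposed, or fewer than $\Delta$ edges with its label are unexposed, stop and declare failure.

Otherwise expose $e_j$. If it does not lead to $v_j$, stop and declare failure.
\end{quote}

Given the history of this procedure, the $\sigma_i$ are independent, and each is uniform among the permutations which agree with its exposed edges. Thus, when $e_j$ is exposed in the last part of round $j$, its other end is uniform on a set of at least $\Delta$ vertices. It equals $v_j$ with conditional probability at most $1/\Delta$. Hence the procedure avoids failure with probability at most $\Delta^{-M}$.

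Suppose now that (S1)--(S3) hold. By (S1), the two walks from $y_j$ trace circuit $j$ apart from its marked edge. That edge is $e_j$, and it leads from $u_j$ to $v_j$. By (S1) and (S2), it has not been exposed earlier. Only edges of the circuits are ever exposed. So for each vertex $y$ counted in (S3), and each $i$, the edge $(y,i)$ stays unexposed. The procedure therefore does not fail.
\end{proof}

\subsection{A variance estimate}

We use the following case of the Efron--Stein inequality \cite{ES}, \cite{St}. Let $S$ contain each element of a finite set $F$ independently with probability $p$. Let $Y=Y(S)$ change by at most $c(x)$ when $x$ is added to or removed from $S$. Then
\begin{equation}\label{var}
\Var\, Y\le p\sum_{x\in F}c(x)^2 .
\end{equation}

\section{A single word. Proof of Theorem \ref{word}}\label{single}

We apply Lemma \ref{uniform} with $\cT=\cT_\ell$, so that $|\cT|\le T$.

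{\bf Return probability.}
Take $M=1$ and $\Delta=n-\ell$. A circuit has at most $\ell$ vertices, so every marked circuit with triple in $\cT_\ell$ is a system. By Lemma \ref{bisect}, $|\Ret(w)|\le N$, and so $\E|\Ret(w)|\le nT/(n-\ell)$. Part (i) follows, as $\Pr(x\in\Ret(w))$ does not depend on $x$.

{\bf Number of returning points.}
Part (ii) is trivial unless $8T<z\le n$, so assume this. Then $\ell\le n/16$. Take $M=\lceil z/(2\ell)\rceil$ and $\Delta=n/4$.

Suppose that $|\Ret(w)|\ge z$. We choose the circuits of a system in the order $j=M,M-1,\ldots,1$. For $x_j$, take any point of $\Ret(w)$ whose walk avoids the marked edges of circuits $j+1,\ldots,M$. By \eqref{edgeload} there are at least $z-(M-1)\ell\ge z/2$ choices. Then choose $\tau_j$ by Lemma \ref{bisect}.

Conditions (S1) and (S2) hold by construction. The circuits have at most $M\ell\le z/2+\ell\le 3n/4$ vertices in total, which gives (S3). Thus $N\ge(z/2)^M$. By Markov's inequality and Lemma \ref{uniform},
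\[
\Pr(|\Ret(w)|\ge z)\le\frac{(4T)^M}{(z/2)^M}\le\left(\frac{8T}z\right)^{z/(2\ell)}.
\]
This proves (ii). Part (iii) is the case $z=n$. \hfill$\Box$

\section{Random Cayley graphs. Proof of Theorem \ref{main}}\label{girth}

In this section $n$ is large, $2\le d\le n^{1/10}$, and
\[
\Lambda=\sqrt n\log n,\qquad g=\lceil n^{0.4}\rceil .
\]
Note that $L\le\Lambda$.

\subsection{A bound for all short words}

The {\em blocks} of a word $v$ are the subwords $v((k-1)g,kg]$ for integers $1\le k\le|v|/g$. A word has {\em period} $q\ge1$ if any two of its letters at distance $q$ are equal. A block is {\em aperiodic} if it has no period $q\le n^{0.2}$. A block is aperiodic if and only if its inverse is. Let $\kappa(v)$ be the number of aperiodic blocks of $v$.

Let $\cG$ be the event that every reduced word $v$ with $|v|\le\Lambda$ satisfies
\begin{equation}\label{nice}
|\Ret(v)|\le(\kappa(v)+2)\,g\,|v| .
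\end{equation}
As $\kappa(v)g\le|v|$, this implies
\begin{equation}\label{nice1}
|\Ret(v)|\le|v|\,(|v|+2g).
\end{equation}

\begin{lemma}\label{nicelem}
The event $\cG$ holds w.h.p.
\end{lemma}
\begin{proof}
The empty word satisfies \eqref{nice}. Let $v$ be non-empty with $\kappa(v)=k$, and apply Theorem \ref{word}(ii) with $z=(k+2)g|v|$. Here $8T/z\le4\log_2(4\Lambda)/g\le n^{-1/3}$, so \eqref{nice} fails with probability at most $n^{-(k+2)g/6}$. By Lemma \ref{count} of the Appendix there are at most $(2d)^{(k+2)g}$ such words. Thus $\cG$ fails with probability at most
\[
\sum_{k\ge0}\left(2d\,n^{-1/6}\right)^{(k+2)g}=o(1).\qedhere
\]
\end{proof}

In Sections \ref{manymarks}--\ref{vacant} we fix permutations which satisfy $\cG$, and a reduced word $w$ of length $1\le\ell\le\Lambda$ for which $F=\Fix(w)$ has size at least $\alpha n$. We show that there must then be very many systems.

Let $r=\kappa(w)$. From \eqref{nice} we have $\alpha n\le(r+2)g\ell$, and also $rg\le\ell\le\Lambda$. Hence
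\begin{equation}\label{sizes}
r=n^{0.1+o(1)},\qquad \ell=n^{0.5+o(1)}.
\end{equation}
Let $t_1<\cdots<t_r$ be the steps at which the aperiodic blocks of $w$ end. We call them {\em checkpoints}. They are multiples of $g$. Put $t_i=0$ for $i\le0$, and $t_i=\ell$ for $i>r$.

Let $\cT_w$ be the set of triples $(a,m,b)$ such that $m$ is a checkpoint, and either $(a,b)=(0,\ell)$ or one of $a,b$ is a checkpoint. This set depends only on $w$, and
\begin{equation}\label{types}
|\cT_w|\le r(1+r\ell)=n^{0.7+o(1)}.
\end{equation}

\subsection{Circuits with many possible marks}\label{manymarks}

Let $J=\lceil r/\log^3n\rceil$.

\begin{lemma}\label{marks}
For all but $o(n)$ points $x\in F$ there are steps $a(x)<b(x)$ with $X_x(a(x))=X_x(b(x))$, and a set $C(x)$ of at least $J/2$ checkpoints, such that the following holds. For every $m\in C(x)$, the triple $\tau=(a(x),m,b(x))$ is in $\cT_w$, and $(x,\tau)$ is a marked circuit.
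\end{lemma}
\begin{proof}
Say that the checkpoint $t_i$ is {\em spoiled} for $x$ if $X_x(t_i)=X_x(s)$ for some $s\ne t_i$ with $t_{i-J}\le s\le t_{i+J}$. This means that
\[
X_x(t_i)\in\Ret\big(w(t_i,t_{i+J}]\big)\cup\Ret\big(w(t_{i-J},t_i]^{-1}\big).
\]
The blocks of these two words are blocks of $w$ or their inverses, and each word has at most $J$ aperiodic blocks. By \eqref{nice}, $t_i$ is spoiled for at most $(J+2)g(t_{i+J}-t_{i-J})$ points $x$.

We have $\sum_{i=1}^r(t_{i+J}-t_{i-J})\le2J\ell$, so there are at most $4J^2g\ell$ spoiled pairs $(x,t_i)$. The number of $x$ with more than $J/2$ spoiled checkpoints is therefore at most
\[
8Jg\ell\le\frac{16\,rg\ell}{\log^3n}\le\frac{16\Lambda^2}{\log^3n}=o(n).
\]

Let $x\in F$ have at most $J/2$ spoiled checkpoints. Consider the interval $[0,\ell]$, together with all intervals $[a,b]$, $a<b$, such that $X_x(a)=X_x(b)$ and one of $a,b$ is an unspoiled checkpoint. Let $[a(x),b(x)]$ be a shortest interval in this collection.

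There are at least $J$ checkpoints strictly inside it. Indeed, $[0,\ell]$ has at least $r-1\ge J$. If $a(x)=t_i$ is unspoiled, then $b(x)>t_{i+J}$. This forces $i+J\le r$, and $t_{i+1},\ldots,t_{i+J}$ lie strictly inside. The case where $b(x)$ is an unspoiled checkpoint is symmetric.

Let $C(x)$ be the set of unspoiled checkpoints strictly inside the interval, so that $|C(x)|\ge J/2$. For $m\in C(x)$, the vertex $X_x(m)$ appears only once in $X_x(a(x)),\ldots,X_x(b(x))$, since a second appearance would give a shorter interval in the collection. The result follows from Lemma \ref{once}.
\end{proof}

\subsection{Overlap between walks}

Let $\theta=n^{-0.01}$. For $x,x'\in F$, say that $x'$ is a {\em shadow} of $x$ if $W_{x'}$ visits $X_x(t_i)$ for at least $\theta r$ indices $i\in\{1,\ldots,r\}$. In particular $x$ is a shadow of itself.

\begin{lemma}\label{shadow}
All but $o(n)$ points $x\in F$ have at most $\ell n^{-0.005}$ shadows.
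\end{lemma}
\begin{proof}
Let $h=\lceil n^{0.46}\rceil$. Consider quadruples $(x,i,j,s)$ with $x\in[n]$, $1\le i<j\le r$, $t_j-t_i\le h$ and $1\le s\le\ell$. A quadruple determines a unique point $x'$ with $X_{x'}(s)=X_x(t_i)$. We call it a {\em double meeting} if
\[
X_{x'}(s')=X_x(t_j)\qquad\text{for some $0\le s'\le\ell$ with }|s'-s|\le h.
\]

{\bf Each shadow gives many double meetings.}
Let $x'$ be a shadow of $x$. For each $i$ such that $W_{x'}$ visits $X_x(t_i)$, choose a step $s_i\in\{1,\ldots,\ell\}$ at which it does so. Divide $\{1,\ldots,\ell\}^2$ into $\lceil\ell/h\rceil^2$ boxes with sides at most $h$. By \eqref{sizes}, the number of boxes is $n^{0.08+o(1)}\le\theta r/2$.

There are at least $\theta r$ points $(t_i,s_i)$. In each occupied box, every point except the one of largest index has a companion $(t_j,s_j)$ with $j>i$. Thus at least $\theta r/2$ indices $i$ give a double meeting $(x,i,j,s_i)$. Each of these determines the pair $(x,x')$.

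{\bf The number of double meetings.}
As checkpoints are distinct multiples of $g$, there are at most $rh/g$ choices of $(i,j)$. Fix one, and put $u=w(t_i,t_j]$. For a given $s$, let
\[
v^+=w(s,\min(s+h,\ell)],\qquad v^-=w(\max(s-h,0),s]^{-1}.
\]
If $(x,i,j,s)$ is a double meeting, then $y=X_x(t_j)$ satisfies
\begin{equation}\label{loop}
y\,u^{-1}v=y\qquad\text{for some prefix $v$ of $v^+$ or $v^-$, possibly empty.}
\end{equation}
There are two cases for $s$.

{\em Case 1: $u$ is a prefix of $v^+$ or $v^-$.}
Then $w$ has an occurrence of $u$ starting at letter $s+1$, or an occurrence of $u^{-1}$ ending at letter $s$. The word $u$ ends in an aperiodic block, so neither $u$ nor $u^{-1}$ has a period $q\le n^{0.2}$. Distinct occurrences of $u$ in $w$ therefore start more than $n^{0.2}$ apart, and likewise for $u^{-1}$. So there are at most $4\ell n^{-0.2}$ such $s$. For each of them we allow all $n$ values of $x$.

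{\em Case 2: $u$ is a prefix of neither $v^+$ nor $v^-$.}
Let $z^+,z^-$ be the reduced forms of $u^{-1}v^+$ and $u^{-1}v^-$. We claim that the reduced form of the word $u^{-1}v$ in \eqref{loop} is a non-empty prefix of $u^{-1}$, $z^+$ or $z^-$.

Suppose for example that $v$ is a prefix of $v^+$. Write $u=cu'$ and $v^+=cv'$, where $c$ is their longest common prefix. Then $u'$ is non-empty and $z^+=(u')^{-1}v'$. If $|v|\le|c|$, then $u^{-1}v$ reduces to a non-empty prefix of $u^{-1}$. Otherwise it reduces to a prefix of $z^+$ which contains $(u')^{-1}$. This proves the claim.

It follows that $y\in\Ret(u^{-1})\cup\Ret(z^+)\cup\Ret(z^-)$. All three words have length at most $2h\le\Lambda$, and $g\le h$. By \eqref{nice1} there are at most $24h^2$ choices for $y$, and hence for $x$.

Combining the two cases, the number of pairs $(x,x')$ in which $x'$ is a shadow of $x$ is at most
\[
\frac2{\theta r}\cdot\frac{rh}g\left(4\ell n^{0.8}+24\ell h^2\right)=O(\ell n^{0.99}).
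\]
So only $O(n^{0.995})$ points have more than $\ell n^{-0.005}$ shadows.
\end{proof}

\subsection{The vacant set of a sample of walks}\label{vacant}

Let
\begin{equation}\label{params}
p=\frac{\log n}{250\,\ell},\qquad M=\left\lceil\frac{\alpha pn}2\right\rceil,\qquad \Delta=n^{0.99}.
\end{equation}

\begin{lemma}\label{many}
The number of systems satisfies
\[
N(w,\cT_w,M,\Delta)\ge\frac12\left(\frac{\alpha n}{2e}\right)^M .
\]
\end{lemma}
\begin{proof}
Let $S$ contain each point of $F$ independently with probability $p$. The permutations are fixed, and all probabilities in this proof refer to $S$. By \eqref{sizes},
\begin{equation}\label{unvisit}
(1-p)^\ell=(1+o(1))\,n^{-0.004}.
\end{equation}

{\bf Size of the vacant set.}
Let $\cR$ be the set of vertices visited by none of the walks $W_x$, $x\in S$. By \eqref{vertexload} and \eqref{unvisit}, $\E|\cR|\ge(1-o(1))n^{0.996}$. Each of these walks visits at most $\ell$ vertices, so \eqref{var} gives $\Var|\cR|\le pn\ell^2=n^{1.5+o(1)}$. By the Chebyshev inequality, $|\cR|\ge\Delta$ w.h.p.

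{\bf Vertices visited by only one walk.}
Call $x\in F$ {\em good} if it is exceptional in neither Lemma \ref{marks} nor Lemma \ref{shadow}. Call $x\in S$ {\em successful} if it is good and, for some $m\in C(x)$, the vertex $X_x(m)$ is visited by no walk $W_{x'}$ with $x'\in S\setminus\{x\}$.

Fix a good $x$ and condition on $x\in S$. The probability that $S$ contains another shadow of $x$ is at most $p\ell n^{-0.005}=o(1)$.

Let $F'$ be the set of points of $F$ which are not shadows of $x$. Note that $x\notin F'$. Let $Y$ be the number of $m\in C(x)$ for which no walk $W_{x'}$ with $x'\in S\cap F'$ visits $X_x(m)$. By \eqref{vertexload} and \eqref{unvisit},
\[
\E Y\ge(1-o(1))\,|C(x)|\,n^{-0.004}.
\]
For $x'\in F'$, let $c(x')$ be the number of $m\in C(x)$ for which $W_{x'}$ visits $X_x(m)$. Then $c(x')\le\theta r$, and $\sum_{x'}c(x')\le\ell|C(x)|$ by \eqref{vertexload}. Thus \eqref{var} gives $\Var\,Y\le p\,\theta r\,\ell\,|C(x)|$. As $|C(x)|\ge r/(2\log^3n)$,
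\[
\Pr(Y=0)\le\frac{\Var\,Y}{(\E Y)^2}=O\!\left(\theta\,n^{0.008}\log^4n\right)=o(1).
\]
Hence $x$ is successful with conditional probability $1-o(1)$, uniformly over good $x$.

All but $o(n)$ points of $F$ are good, so the expected number of unsuccessful points of $S$ is $o(pn)$. The size of $S$ is binomial with mean at least $\alpha pn$, which tends to infinity. So w.h.p. $S$ has at least $M$ successful points.

{\bf Counting systems.}
With probability at least $1/2$, we have $|\cR|\ge\Delta$ and there are $M$ successful points. In that case, give each of $M$ successful points $x$ the triple $(a(x),m,b(x))$, with $m$ as in the definition of success.

The resulting $M$ pairs form a system in every order. Condition (S1) is Lemma \ref{marks}. Condition (S2) holds because the marked edge of $x$ is incident with $X_x(m)$, which the other walks avoid. Condition (S3) holds because the circuits avoid $\cR$.

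There are at most $N/M!$ sets of $M$ pairs $(x,\tau)$ which have distinct points $x$ and form a system in every order. For each such set, all of its points lie in $S$ with probability $p^M$. Thus $1/2\le p^MN/M!$, and
\[
N\ge\frac{M!}{2p^M}\ge\frac12\left(\frac M{ep}\right)^M\ge\frac12\left(\frac{\alpha n}{2e}\right)^M.\qedhere
\]
\end{proof}

\subsection{Summing over words}

We now let the permutations be random again. Fix a reduced word $w$ of length $1\le\ell\le L$, and let $\mathcal B_w$ be the event that $\cG$ holds and $|\Fix(w)|\ge\alpha n$. We may assume that $\mathcal B_w$ is non-empty, so that $w$ satisfies \eqref{sizes} and \eqref{types}.

The set $\cT_w$ and the numbers in \eqref{params} do not depend on the permutations. By Lemma \ref{many}, Markov's inequality and Lemma \ref{uniform},
\[
\Pr(\mathcal B_w)\le2\left(\frac{2e\,|\cT_w|}{\alpha\Delta}\right)^M\le n^{-M/4}
\le\exp\left(-\frac{\alpha n\log^2n}{2000\,\ell}\right).
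\]
The second inequality uses $|\cT_w|/\Delta\le n^{-0.29+o(1)}$, and the third uses $M\ge\alpha n\log n/(500\ell)$.

There are at most $2(2d-1)^L$ non-empty reduced words of length at most $L$. Put $A=\sqrt{\alpha n\log(2d-1)}\,\log n$. By \eqref{L},
\[
L\log(2d-1)=\frac A{50},\qquad \frac{\alpha n\log^2n}{2000\,L}=\frac A{40}.
\]
Using Lemma \ref{nicelem}, the probability that one of these words has at least $\alpha n$ fixed points is at most
\[
\Pr(\cG\text{ fails})+\sum_w\Pr(\mathcal B_w)\le o(1)+2e^{-A/200}=o(1).
\]
The statement about girth is the case $\alpha=1$. This completes the proof of Theorem \ref{main}. \hfill$\Box$

\section{Appendix}

\subsection{Number of words with few aperiodic blocks}

We keep the notation of Section \ref{girth}.

\begin{lemma}\label{count}
For large $n$ and every $k\ge0$, at most $(2d)^{(k+2)g}$ words $v$ have $1\le|v|\le\Lambda$ and $\kappa(v)=k$.
\end{lemma}
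\begin{proof}
First choose the length of $v$. Then, for each block, either declare it aperiodic, or give a period $q\le n^{0.2}$ together with its first $q$ letters. A block has at most
\[
1+n^{0.2}(2d)^{n^{0.2}}\le(2d)^{2n^{0.2}}
\]
such descriptions, and there are at most $\Lambda/g\le n^{0.1}\log n$ blocks. The number of choices so far is at most
\[
\Lambda\,(2d)^{2n^{0.3}\log n}\le(2d)^g .
\]
It remains to choose the letters of the $k$ aperiodic blocks, and the fewer than $g$ letters which lie in no block. This can be done in at most $(2d)^{(k+1)g}$ ways.
\end{proof}

\end{document}
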